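\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sustaining Optimal Performance under Drift:\\ Sharp Rates for Bayesian Online Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Executive Summary}

The FAIRS Japan 2024 community report~\cite{fairs} lists as an open problem the design of learning algorithms that keep an accelerator at its optimum while conditions drift. The report is qualitative. This paper determines how well the task can be done in the standard Gaussian-process (GP) model of drift~\cite{bsc}, and by which algorithm.

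Suppose that a fraction $\eps$ of the variance of the objective is renewed between consecutive noisy measurements. Let the spatial kernel be Mat\'ern with smoothness $\nu$, or squared exponential ($\nu=\infty$). We prove that, with any fixed number $d\ge2$ of tuning parameters, the least possible long-run loss per measurement is $\eps^{\alpha+o(1)}$ as $\eps\to0$, where
\begin{equation}\label{alpha}
\alpha=\begin{cases}1/2,&0<\nu\le1,\\ \nu/(4\nu-2),&1\le\nu\le2,\\ 1/3,&2\le\nu\le\infty.\end{cases}
\end{equation}
Ordinary Thompson sampling attains this rate, with no restarts and no exploration parameter. The same holds for $d=1$, except that a gap between our upper and lower bounds remains when $1<\nu<2$.

The table compares these exponents with the best earlier ones known to us.
\begin{center}
\begin{tabular}{lccc}
\toprule
Kernel & Earlier upper bound~\cite{mk} & Earlier lower bound~\cite{bsc} & Both bounds here\\
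\midrule
Squared exponential & $\eps^{1/4}$ & $\eps$ & $\eps^{1/3}$\\
Mat\'ern, $\nu>2$ & $\eps^{2\nu/(8\nu+3d)}$ & $\eps$ & $\eps^{1/3}$\\
Mat\'ern $3/2$, $d\ge2$ & not covered & not covered & $\eps^{3/8}$\\
Mat\'ern $1/2$ & not covered & not covered & $\eps^{1/2}$\\
\bottomrule
\end{tabular}
\end{center}
Without drift, our upper bound gives expected cumulative loss $\sqrt T$, up to logarithms, after $T$ measurements. This holds for every $\nu>0$ and every $d$.

\section{Introduction}

\paragraph{Scientific Scope.}
The settings of the machine form the cube $D=[0,1]^d$. Its performance in round $t$ is a function $f_t$ on $D$, which evolves as in~\cite{bsc}:
\[
f_1=g_1,\qquad f_{t+1}=\rho f_t+\sqrt\eps\,g_{t+1},\qquad \rho=\sqrt{1-\eps}.
\]
The $g_t$ are independent draws from $\mathrm{GP}(0,k)$, so each $f_t$ has that law too. The kernel has $k(x,x)=1$ and any fixed length scale. It is either squared exponential or Mat\'ern. In the Mat\'ern case its spectral density satisfies $S(\omega)\asymp(1+|\omega|^2)^{-\nu-d/2}$. We put
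\[
\beta=\min(\nu,2),\qquad\gamma=\min(\nu,1).
\]

\paragraph{Data and Measurement Landscape.}
A policy knows $k$, $\eps$ and the noise level $\sigma>0$. In round $t$ it uses the history $\mathcal F_t$ of earlier rounds to choose $x_t\in D$, possibly at random. It then observes $y_t=f_t(x_t)+\zeta_t$, with independent noise $\zeta_t\sim\mathcal N(0,\sigma^2)$. Let $x_t^*$ maximize $f_t$; ties are always broken lexicographically. The loss, or regret, is
\[
\Delta_t(x)=f_t(x_t^*)-f_t(x),\qquad R_T=\sum_{t=1}^T\E\,\Delta_t(x_t).
\]
\emph{Thompson sampling} draws $\tilde f_t$ from the posterior of $f_t$ given $\mathcal F_t$, using fresh randomness, and plays the maximizer of $\tilde f_t$.

\paragraph{Core Challenges.}
Time-dependent Bayesian optimization is already used against accelerator drift~\cite{review,lansce}, but the known bounds on its performance are far apart. Bogunovic, Scarlett and Cevher~\cite{bsc} proved $R_T=\Omega(T\eps)$ for twice differentiable fields, and long-run regret $\tilde O(\eps^{1/6})$ per round for the squared exponential kernel. Here $\tilde O$ hides logarithms. Mandl and Kekkonen~\cite{mk} obtained the upper bounds in the table by estimating the maximum information gain. Using a bound of Bardou and Thiran~\cite{bt}, they also showed that this estimate is sharp for the squared exponential kernel. Refining it therefore cannot improve on $\eps^{1/4}$.

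Related models offer some guidance. Slivkins and Upfal~\cite{su} studied steady-state regret with finitely many Brownian arms. Keskin and Zeevi~\cite{kz} found a cube-root law in a parametric pricing problem with drift. Min and Russo~\cite{mr} analyzed nonstationary Thompson sampling through entropy rates, and stressed that drift common to all actions is harmless.

For $\eps=0$, regret $\tilde O(\sqrt T)$ is known for smooth fields in one dimension~\cite{scarlett} and for Brownian motion~\cite{wts}. Iwazaki~\cite{iwazaki} and Takeno and Iwazaki~\cite{ti} established it with high probability in every dimension, the latter for all $\nu>2$. Their proofs rely on a quadratic maximum that is separated from its competitors. That property is absent for rough fields, and drift destroys it whenever two peaks exchange the lead.

\paragraph{Opportunity for AI/ML.}
Our two main results follow. The constants $c,C>0$ depend only on $d$, $k$ and $\sigma$, and may change from line to line.

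\begin{theorem}[Limits for every policy]\label{lower}
For all sufficiently small $\eps>0$ and all $T\ge1/\eps$, every policy satisfies the following bounds.
\begin{itemize}
\item[(a)] For every $\nu$, $R_T/T\ge c\,\eps^{1/2}$.
\item[(b)] For $\nu>2$, $R_T/T\ge c\,\eps^{1/3}$. For $1<\nu\le2$, $R_T/T\ge\eps^{\nu/(5\nu-4)}\log^{-C}(1/\eps)$.
\item[(c)] For $1<\nu<2$, $R_T/T\ge\eps^{\nu/(4\nu-2)+o(1)}$ if $d\ge2$, and $R_T/T\ge\eps^{\nu/(3\nu-1)+o(1)}$ if $d=1$.
\end{itemize}
\end{theorem}

\begin{theorem}[Thompson sampling]\label{upper}
For all $d\ge1$, $0<\nu\le\infty$, $\eps\in[0,1]$ and $T\ge1$, Thompson sampling satisfies
\[
R_T\le C\big(\sqrt T+T\eps^\alpha\big)\log^C\!\big(2+\min(T,1/\eps)\big).
\]
\end{theorem}

Together they give~\eqref{alpha}. The main new ingredient is a joint bound on the number and the separation of nearly optimal settings (Proposition~\ref{count}). Expected counts of near-optimal points were used earlier for Brownian motion~\cite{gvm,wts}, and perturbing a measure is an established route to anti-concentration~\cite{chatterjee}. We also use the posterior-matching property of Thompson sampling~\cite{rvr}, the log-determinant argument of~\cite{srinivas} with the low-rank splitting of~\cite{vakili}, and two-point testing as in~\cite{scarlett}. The Cameron--Martin formula, the support theorem, Dudley's bound and the Borell--TIS inequality are used in their standard forms~\cite{bogachev}.

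\section{Critical Science Challenges}

\subsection{Competing Optima}

Throughout, $N$ is a large integer and $L=\log N$. An event is \emph{overwhelming} if it fails with probability at most $N^{-p}$, where the fixed number $p$ can be made as large as needed by enlarging the constants. An intersection of polynomially many such events is again overwhelming. We write $\|\cdot\|_k$ for the Cameron--Martin (reproducing kernel) norm, $\sd$ for standard deviation, and $e$ for the first coordinate vector. Fields are extended to $\mathbb R^d$ as stationary fields when convenient. In this subsection $f\sim\mathrm{GP}(0,k)$.

\paragraph{Gaussian estimates.}
Let $s(x,z)=\sd(f(x)-f(z))$. Let $I_h$ denote piecewise multilinear interpolation on a cubic grid of mesh $h$. For $r,h\ge N^{-1/\beta}$,
\begin{gather}
s(x,z)\le C\sqrt L\,\max(r,|x-z|)^\gamma,\label{inc}\\
\sd\big(f(x)-I_hf(x)\big)+\sd\big(f(x+he)+f(x-he)-2f(x)\big)\le C\sqrt L\,h^\beta.\label{second}
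\end{gather}
Indeed, the Fourier multiplier of an increment over distance at most $r$ is bounded by $C\min(1,r|\omega|)$. The two functionals in~\eqref{second} annihilate affine functions, so their multipliers are bounded by $C\min(1,h|\omega|)^2$. Finally, for $j=1,2$, we have $\int\min(1,r|\omega|)^{2j}S(\omega)\,d\omega\le Cr^{2\min(\nu,j)}$, with an extra factor $\log(2+1/r)$ only when $\nu=j$.

\begin{lemma}\label{unif}
Let $u$ be a centered continuous Gaussian field on a fixed cube, with $\sd(u(x)-u(z))\le N^q|x-z|^\theta$ for fixed $q,\theta>0$. With overwhelming probability, $|u(x)|\le C\sqrt L\,\sd u(x)+N^{-2}$ for all $x$.
\end{lemma}
\begin{proof}
Apply the Gaussian tail bound and a union bound on a grid of mesh $N^{-q'}$. For large fixed $q'$, the function $\sd u$ varies by at most $N^{-3}$ on each cell. By Dudley's bound and Borell--TIS, so does $u$, with overwhelming probability.
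\end{proof}

\begin{lemma}\label{shift}
Let $X$ be a centered Gaussian element, and let $\psi$ have Cameron--Martin norm $m$. For every measurable $F$ with values in $[0,1]$,
\[
\E F(X+\psi)\le \exp\big(m^2/2+m\sqrt{2pL}\big)\,\E F(X)+N^{-p}.
\]
In particular, if $m\le CL^{-1/2}$, then $\Pp(X\in A)\le C\,\Pp(X\in A+\psi)+N^{-p}$ for every measurable $A$.
\end{lemma}
\begin{proof}
The Cameron--Martin formula gives $\E F(X)=\E[F(X+\psi)\exp(-\xi-m^2/2)]$ with $\xi\sim\mathcal N(0,m^2)$. Discard the event $\xi>m\sqrt{2pL}$, which has probability at most $N^{-p}$. For the last claim take $F=\one_{A+\psi}$.
\end{proof}

Fix a smooth $b:\mathbb R^d\to[0,1]$ with $b(x)=1$ for $|x|\le1$ and $b(x)=0$ for $|x|\ge2$. For a Mat\'ern kernel, rescaling in the bound $\|\psi\|_k^2\le C\int|\hat\psi|^2/S$ gives
\begin{equation}\label{bump}
\|b((\cdot-a)/r)\|_k\le Cr^{-\nu}\qquad(0<r\le\sqrt d).
\end{equation}

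\begin{lemma}\label{peak}
For each $a\in D$ there is a function $\psi_a$ with $\|\psi_a\|_k\le CL$ such that, for $z\in D$,
\[
0\le\psi_a(a)-\psi_a(z)\le C|z-a|^\beta,\qquad
\psi_a(a)-\psi_a(z)\ge 2c_*|z-a|^\beta\quad\text{if }|z-a|\ge N^{-1/\beta}.
\]
Here $c_*>0$ is a constant.
\end{lemma}
\begin{proof}
For $\nu\ge2$ take $\psi_a=k(a,\cdot)$, since $1-k(a,z)\asymp|z-a|^2$ on $D$. For $\nu<2$ take $\psi_a=\sum_r r^\nu b((\cdot-a)/r)$, summed over the $O(L)$ powers of two in $[N^{-1/\nu}/4,\sqrt d]$. The norm bound follows from~\eqref{bump}. The term of scale $r$ contributes between $0$ and $r^\nu$ to $\psi_a(a)-\psi_a(z)$. It contributes $0$ if $r\ge|z-a|$, and $r^\nu$ if $r\le|z-a|/2$.
\end{proof}

\paragraph{Counting contenders.}
Fix a tolerance $\tau$ and a length $r$. Call $x\in D$ a \emph{contender} for $f$ if
\begin{equation}\label{cont}
f(z)-f(x)\le\tau\max(1,|z-x|/r)^\gamma\qquad\text{for all }z\in D.
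\end{equation}
The allowance grows with distance because drift changes long-range differences faster. A contender $x$ is \emph{tied} if it has a \emph{partner} $x'\in D$ with $r/2\le|x-x'|\le r$ and $f(x')\ge f(x)-\tau$.

\begin{proposition}\label{count}
There are constants $C_0$ and $\theta\in(0,1/4]$ with the following property. Let $\tau\ge1/N$, $H=(C_0L^{3/2}\tau)^{1/\beta}$ and $r\ge H$. Cover $D$ by a grid of cubes of diameter $\theta H$. The expected number of cubes containing a contender is at most $C$. The expected number containing a tied contender is at most $C(H/r)^\beta$.
\end{proposition}
\begin{proof}
Fix a cube $Q$ and a point $a\in Q\cap D$. For small $\theta$, Lemma~\ref{peak} gives
\begin{equation}\label{drop}
\psi_a(x)-\psi_a(z)\ge c_*|z-a|^\beta\qquad(x\in Q\cap D,\ z\in D,\ |z-a|\ge H/4).
\end{equation}
Let $E_Q$ be the set of functions whose maximizers all lie in the ball $B(a,H)$. These balls have bounded overlap, so $\sum_Q\Pp(f\in E_Q)\le C$. Put $\lambda_0=L^{-3/2}$. For $\lambda\in[\lambda_0,2\lambda_0]$ we have $\|\lambda\psi_a\|_k\le CL^{-1/2}$.

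Suppose that $x\in Q$ is a contender and $|z-a|\ge H$. Since $r\ge H$ and $\gamma\le\beta$,
\[
f(z)-f(x)\le2\tau\big(|z-a|/H\big)^\beta=(2\lambda_0/C_0)\,|z-a|^\beta.
\]
Take $C_0>2/c_*$. Then~\eqref{drop} shows that $f+\lambda\psi_a\in E_Q$ for all $\lambda\ge\lambda_0$. By Lemma~\ref{shift}, $Q$ contains a contender with probability at most $C\,\Pp(f\in E_Q)+N^{-p}$. Summing over the polynomially many cubes proves the first claim.

For the second claim we may assume $r\le2\sqrt d$, since otherwise there are no partners. Let $A_Q$ be the set of functions with a tied contender in $Q$. Suppose that both $f$ and $f'=f+\lambda\psi_a$ lie in $A_Q$, for some $\lambda>0$. Let $x\in Q$ be a contender for $f$, and let $y\in Q$ be a contender for $f'$ with partner $y'$. As $|x-y|\le r$ and $|x-y'|\le2r$,
\[
f'(x)\le f'(y)+\tau\le f'(y')+2\tau,\qquad f(y')\le f(x)+2\tau.
\]
Hence $\lambda(\psi_a(x)-\psi_a(y'))\le4\tau$. Since $|y'-a|\ge r/4$, inequality~\eqref{drop} forces $\lambda\le C\tau/r^\beta\le C\lambda_0(H/r)^\beta$.

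We can therefore choose $J\ge c(r/H)^\beta$ values of $\lambda\in[\lambda_0,2\lambda_0]$ whose translates $A_Q+\lambda\psi_a$ are pairwise disjoint. All these translates lie in $E_Q$. Averaging Lemma~\ref{shift} over them gives
\[
\Pp(f\in A_Q)\le (C/J)\,\Pp(f\in E_Q)+N^{-p}.
\]
Now sum over $Q$. The error terms are negligible because $(H/r)^\beta\ge c/N$.
\end{proof}

\begin{corollary}\label{growth}
With probability $1-O(L^{-1/2})$, the maximizer $x^*$ of $f$ satisfies
$f(x^*)-f(x)\ge L^{-3}|x-x^*|^\beta-1/N$ for all $x\in D$.
\end{corollary}
\begin{proof}
Consider the $O(L)$ powers of two $r\in[(L^3/N)^{1/\beta},2\sqrt d]$, each with $\tau=r^\beta/L^3$. If the inequality fails, then $x^*$ is a tied contender for one of them. By Proposition~\ref{count}, each has probability $O(L^{-3/2})$.
\end{proof}

\subsection{Unavoidable Loss}

The three parts of Theorem~\ref{lower} come from three different obstacles.

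\paragraph{Noise delays tracking.}
\begin{proof}[Proof of Theorem~\ref{lower}(a)]
Fix $a\in D$ and let $\psi=k(a,\cdot)$. Write $f_t=F_t+\xi_t\psi$ with $\xi_t=f_t(a)$. The processes $F$ and $\xi$ are independent. Reveal all of $F$ to the policy, and after round $t$ reveal $\xi_t$ plus $\mathcal N(0,\sigma^2)$ noise. Since $|\psi|\le1$, the policy can simulate $y_t$ by multiplying this observation by $\psi(x_t)$ and adding $F_t(x_t)$ and independent noise. It suffices to bound the regret of this better-informed policy.

Its posterior variance for $\xi_t$ obeys the Kalman recursion $V_1=1$, $V_{t+1}=(1-\eps)\sigma^2V_t/(\sigma^2+V_t)+\eps$. The map is increasing, and its fixed point $V\in(0,1]$ satisfies $V^2=\eps(\sigma^2(1-V)+V)$. Hence $V_t\ge V\ge\min(1,\sigma)\sqrt\eps$. The posterior mean of $\xi_t$ has law $\mathcal N(0,1-V_t)$ and is independent of $F$. The function $\Phi(v)=\E\max_D(F_t+v\xi_t\psi)$ is convex, so
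\[
\E\Delta_t(x_t)\ge\Phi(1)-\Phi\big(\sqrt{1-V_t}\big)\ge\tfrac12V_t\,\big(\Phi(1)-\Phi(0)\big).
\]
For fixed $F_t$, the convex function $\xi\mapsto\max_D(F_t+\xi\psi)$ is not affine, because $\psi$ is not constant. Strict Jensen gives $\Phi(1)>\Phi(0)$, and the difference does not depend on $\eps$ or $t$.
\end{proof}

\paragraph{Reduction to one window.}
For parts (b) and (c), let $N=\lfloor1/\eps\rfloor$. At least half of the $T$ rounds are covered by disjoint windows of any given length $n\le N$, so it suffices to treat one window. Label its rounds $1,\dots,n$ and reveal the preceding state $f_0$. For the first window, obtain $f_0$ by stationary extension. By the Markov property, the earlier history can be simulated from $f_0$, so we regard it as randomization of the policy.

For any deterministic trajectory $\ff=(f_0,\dots,f_n)$, let $R(\ff)$ be the resulting expected regret in the window. Suppose that two trajectories share $f_0$. By the chain rule, the laws $P,P'$ of the interaction satisfy
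\begin{equation}\label{kl}
\mathrm{KL}(P\|P')=\frac1{2\sigma^2}\sum_{t=1}^n\E_P\big(f_t(x_t)-f_t'(x_t)\big)^2.
\end{equation}
Under the prior on trajectories, the shift $(w_t\psi)_{t=0}^n$ has squared Cameron--Martin norm
\begin{equation}\label{cm}
\|\psi\|_k^2\Big(w_0^2+\eps^{-1}\sum_{t=1}^n(w_t-\rho w_{t-1})^2\Big).
\end{equation}
The bracket is at most $2$ for $w_t=1$, and at most $4/(n\eps)$ for $w_t=t/n$.

\paragraph{Measuring a slope requires leaving the optimum.}
\begin{proof}[Proof of Theorem~\ref{lower}(b)]
Let $\ell$ be a large constant if $\nu>2$, and let $\ell=L^3$ if $1<\nu\le2$. Put $\eta=\sqrt{n\eps}$ and $\delta=\eta^{\beta/(\beta-1)}$. Choose the largest $n$ with $\ell^{C_1}n\eta^2\delta\le1/4$, where $C_1$ is the constant in~\eqref{klb} below, which does not depend on $n$. Since $n\eta^2\delta=\delta^{(5\beta-4)/\beta}/\eps$,
\[
\delta\asymp(\eps\ell^{-C_1})^{\beta/(5\beta-4)}.
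\]
As $\eps\to0$, the numbers $n$, $1/\eta$ and $N\delta$ all grow polynomially in $1/\eps$. Put $\kappa=\frac12\Var\partial_1f_0(x)$, and define $u>0$ by $u^{\beta-1}=\kappa\eta/(2\ell)$. Then $u\to0$ and $u^\beta\ge\ell^{-C}\delta\ge1/N$.

\emph{Step 1: a good event.} With probability at least $c$, the following all hold.
\begin{itemize}
\item[(i)] $x_0^*\in[\frac14,\frac34]^d$, and $\Delta_0(x)\ge|x-x_0^*|^\beta/\ell-1/N$ on $D$.
\item[(ii)] $f_t-f_0$ is $\ell\eta$-Lipschitz on $D$ for all $t\le n$.
\item[(iii)] $|f_t(x+ue)+f_t(x-ue)-2f_t(x)|\le\ell u^\beta$ whenever $t\le n$ and $x\pm ue\in D$.
\end{itemize}
To see this, recall that the paths are $C^j$ for integers $j<\nu$. Doob's inequality for the martingale $\rho^{-t}f_t-f_0$ gives $\E\max_{t\le n}\|f_t-f_0\|_{C^j}\le C\eta$ for such $j$. Thus (ii) fails with probability at most $C/\ell$.

Let $a$ be the center of $D$. If $\nu>2$, the support theorem puts $f_0$ in any given $C^2$ neighborhood of $k(a,\cdot)$ with positive probability. A small neighborhood gives (i). Together with the bound for $j=2$, it also gives (iii) outside an event of probability $C/\ell$. If $\nu\le2$, the support theorem in the uniform norm gives the location of $x_0^*$ with positive probability. The rest of (i) holds with probability $1-o(1)$ by Corollary~\ref{growth}. So does (iii), by~\eqref{second} and Lemma~\ref{unif}.

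\emph{Step 2: two alternatives.} Let $\psi(x)=\partial_{z_1}k(z,x)|_{z=x_0^*}$. Then $\|\psi\|_k^2=2\kappa$ and $\psi(x_0^*)=0$. Moreover $\psi$ is $C$-Lipschitz, and $\partial_1\psi\ge\kappa$ on a ball of fixed radius about $x_0^*$. Define $f_t^\pm=f_t\pm(\eta t/n)\psi$, with regrets $\Delta_t^\pm$ and interaction laws $P^\pm$.

Fix a trajectory satisfying (i)--(iii). Comparison with the point $x_0^*$ gives
\[
\Delta_t^\pm(x)\ge|x-x_0^*|^\beta/\ell-C\ell\eta|x-x_0^*|-1/N.
\]
By Young's inequality, $|x-x_0^*|^\beta\le\ell^C(\Delta_t^\pm(x)+\delta)$. The same argument for $f_t$ gives $|x_t^*-x_0^*|^\beta\le\ell^C\delta=o(1)$. Since $\psi(x)^2\le C|x-x_0^*|^\beta$, equation~\eqref{kl} yields
\begin{equation}\label{klb}
\mathrm{KL}(P^+\|P^-)\le\ell^{C_1}\eta^2\big(R(\ff^+)+n\delta\big).
\end{equation}
On the other hand, for $t\ge n/2$ and every $x\in D$,
\[
\Delta_t^+(x)+\Delta_t^-(x)\ge f_t^+(x_t^*+ue)+f_t^-(x_t^*-ue)-2f_t(x_t^*)\ge\kappa\eta u-\ell u^\beta=\ell u^\beta.
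\]
If $R(\ff^+)\le n\delta$, then~\eqref{klb} is at most $1/2$. By Pinsker's inequality, $P^+$ and $P^-$ are then within $1/2$ in total variation, and so $R(\ff^+)+R(\ff^-)\ge n\ell u^\beta/4$. In either case, $\max_\pm R(\ff^\pm)\ge\ell^{-C}n\delta$.

\emph{Step 3: return to the prior.} For one of the two signs, $\Pp(R(\ff^\pm)\ge\ell^{-C}n\delta)\ge c$. Given $f_0$, the shift is deterministic, and by~\eqref{cm} its norm is at most $2\|\psi\|_k$. The density of the law of $\ff^\pm$ with respect to that of $\ff$ therefore has second moment at most $\exp(8\kappa)$. Cauchy--Schwarz gives $\Pp(R(\ff)\ge\ell^{-C}n\delta)\ge c$. Hence $\E R(\ff)/n\ge c\,\ell^{-C}\delta$, which is the claim.
\end{proof}

\paragraph{A rough optimum keeps entering unmeasured territory.}
\begin{proof}[Proof of Theorem~\ref{lower}(c)]
Take $n=N$ and $d'=\min(d,2)$. With a large constant $C_2$, define $h,\delta,A,\bar m$ by
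\[
h^{2\nu+d'(\nu-1)}=\frac1{NL^4},\qquad\delta=h^\nu,\qquad A=C_2\sqrt{\log L},\qquad\bar m=\frac{\sigma^2}{(8A\delta)^2}.
\]
Note that $\delta\ge1/N$. Partition space into cubes of diameter $h$, and keep those that meet $[\frac14,\frac34]^d$. For such a cube $Q$ with center $a$, put $B_Q=B(a,2h)$ and $n_Q=\#\{t\in[N/2,N]:x_t^*\in Q\}$. Let
\[
Y_t(x)=\frac{2f_t(x)-f_t(x+6he)-f_t(x-6he)}{2\delta}.
\]
Call $Q$ \emph{good} if $n_Q\le\bar m$ and $Y_t(x)\le A$ for all $x\in B_Q$ and $0\le t\le N$. We first show that
\begin{equation}\label{good}
\E\sum_{Q\text{ good}}n_Q\ge cN.
\end{equation}
Fix $t\in[N/2,N]$. As in part (b), $x_t^*\in[\frac14,\frac34]^d$ with probability at least $c$. On this event, let $Q(t)$ be the cube containing $x_t^*$. It suffices to show that the probability that this event holds and $Q(t)$ is not good is $o(1)$, uniformly in $t$.

\emph{Step 1: visits are brief.} Increments of $\nabla f_{t'}$ over distance $r$ have standard deviation at most $Cr^{\nu-1}$, by the spectral calculation above. If $x_{t'}^*\in Q(t)$, then $\nabla f_{t'}(x_{t'}^*)=0$. On an overwhelming event given by Lemma~\ref{unif}, it follows that
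\[
|\nabla f_{t'}(x_t^*)|\le C\sqrt L\,h^{\nu-1}.
\]
Given $f_t$, this gradient is Gaussian with covariance at least $c\eps|t-t'|$ times the identity. This holds for both signs of $t-t'$, because the process is reversible. For $t'\ne t$, the displayed inequality therefore has probability at most $C(Lh^{2\nu-2}/(\eps|t-t'|))^{d'/2}$. Summing over $t'$, the expectation of $n_{Q(t)}$ on our event is at most
\[
2+CL^2Nh^{d'(\nu-1)}=2+CL^{-2}\delta^{-2}=o(\bar m).
\]
By Markov's inequality, $n_{Q(t)}>\bar m$ has probability $o(1)$.

\emph{Step 2: the field is not unusually rough near its maximum.} Put $\Lambda=L^{1/(2-\nu)}$ and split $S$ at $|\omega|=1/(\Lambda h)$. This writes the whole process as an independent sum $f^{\rm lo}+f^{\rm hi}$, and correspondingly $Y=Y^{\rm lo}+Y^{\rm hi}$. Integration of $S$ gives
\[
\Var Y^{\rm lo}\le C\Lambda^{2\nu-4}=CL^{-2},\qquad \Var f^{\rm hi}\le C(\Lambda h)^{2\nu}.
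\]
With overwhelming probability, therefore, $|Y^{\rm lo}|\le1$ and $|f^{\rm hi}|\le C\sqrt L(\Lambda h)^\nu$ on $D$ throughout the window. The maximizer $\hat x$ of $f_t^{\rm lo}$ then has $\Delta_t(\hat x)\le C\sqrt L(\Lambda h)^\nu$. By Corollary~\ref{growth}, $B(x_t^*,3h)\subset B(\hat x,L^Ch)$ with probability $1-o(1)$.

The stationary field $Y^{\rm hi}$ is independent of $\hat x$. Because $1<\nu<2$, the spectral formula gives
\[
\Var Y^{\rm hi}\le C,\qquad\sd\big(Y_{t'}^{\rm hi}(x)-Y_{t''}^{\rm hi}(z)\big)\le C\big(|x-z|/h+\sqrt{\eps|t'-t''|}\big).
\]
By Dudley's bound and Borell--TIS, its supremum over $B(\hat x,L^Ch)\times\{0,\dots,N\}$ is at most $A-1$ with probability $1-o(1)$, if $C_2$ is large. Since $B_{Q(t)}\subset B(x_t^*,3h)$, this proves~\eqref{good}.

\emph{Step 3: a test in each good cube.} Let $R_Q(\ff)$ be the part of $R(\ff)$ incurred in rounds where the query or the maximizer lies in $B_Q$. Bounded overlap gives $\sum_QR_Q\le CR$. Define two trajectories with the same initial state:
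\[
f_t^0=f_t-2A\delta\,b\Big(\frac{\cdot-a}{2h}\Big),\qquad
f_t^1=f_t^0+8A\delta\,\frac tN\,b\Big(\frac{\cdot-a}{h}\Big).
\]
Suppose that $Q$ is good for $\ff$. Under $\ff^0$, every $x\in B_Q$ has regret at least $A\delta$ in every round, by comparison with the unaltered points $x\pm6he$. Under $\ff^1$, in each of the $n_Q$ rounds counted above, the maximizer lies in $B_Q$ and every point outside $B_Q$ has regret at least $2A\delta$.

Let $M$ be the number of queries in $B_Q$. If $\E_{P^0}M\ge n_Q/8$, then $R_Q(\ff^0)\ge A\delta n_Q/8$. Otherwise $P^0(M\ge n_Q/2)\le1/4$, and~\eqref{kl} gives $\mathrm{KL}(P^0\|P^1)\le\E_{P^0}M/(2\bar m)\le1/16$. Pinsker's inequality then gives $P^1(M<n_Q/2)\ge1/2$, so $R_Q(\ff^1)\ge A\delta n_Q/2$. In both cases, $F_Q=\min(R_Q/N,1)$ satisfies
\begin{equation}\label{two}
F_Q(\ff^0)+F_Q(\ff^1)\ge\frac{\delta n_Q}{8N}.
\end{equation}

\emph{Step 4: return to the prior.} Both shifts are deterministic. By~\eqref{bump} and~\eqref{cm}, their norms are at most $CA$. Apply Lemma~\ref{shift} to each $F_Q$, sum over $Q$, and use~\eqref{good} and~\eqref{two}. The result is
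\[
\E R(\ff)/N\ge\delta\exp\big(-C\sqrt{L\log L}\big)=\eps^{\nu/(2\nu+d'(\nu-1))+o(1)}.\qedhere
\]
\end{proof}

\section{Recommended AI/ML Research Directions}

We recommend posterior sampling for continuous tuning, and this section proves its guarantee. The analysis tracks uncertainty about \emph{differences} between settings. Let
\[
s_t(x,z)=\sd\big(f_t(x)-f_t(z)\mid\mathcal F_t\big).
\]
This is a pseudometric with $s_t\le s\le2$. It depends only on the earlier query points, through the same formula as for a design fixed in advance. The dynamics give $s_{t+1}\le s_t+2\sqrt\eps$.

\subsection{Consecutive Queries as Comparisons}

Regret depends on the distance from $x_t$ to the unknown optimum. The next lemma replaces the optimum by the next query, which is actually measured.

\begin{lemma}\label{triple}
Let $X,X^*,Y$ be random points of $D$, and let $\mathsf d$ be a continuous pseudometric on $D$. Suppose that $X,X^*$ are independent and identically distributed, and that $X,Y$ are independent. Then $Z=\mathsf d(X,X^*)$ and $U=\mathsf d(X,Y)$ satisfy
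\[
\E Z\le24\,\E\big[U\one\{Z\le24U\}\big].
\]
\end{lemma}
\begin{proof}
Put $m(x)=\E\,\mathsf d(x,X^*)$ and $W=\E m(X)=\E Z$. Fix $y$, and let $B=\{x:\mathsf d(x,y)<m(x)/4\}$ and $w=\E[m(X)\one_B(X)]$. If both $X$ and $X^*$ lie in $B$, then $Z\le(m(X)+m(X^*))/4$. Hence
\[
w=\E[Z\one_B(X)]\le w/2+\E[Z\one\{X^*\notin B\}]=w/2+W-w,
\]
so $w\le2W/3$. As $Y$ is independent of $X$, it follows that $\E[m(X)\one\{m(X)\le4U\}]\ge W/3$. Markov's inequality, conditional on $X$, gives $\E[m(X)\one\{Z>6m(X)\}]\le W/6$. Thus
\[
\E\big[m(X)\one\{m(X)\le4U,\ Z\le6m(X)\}\big]\ge W/6.
\]
The integrand is at most $4U\one\{Z\le24U\}$.
\end{proof}

Under Thompson sampling, $x_t$ and $x_t^*$ are independent and identically distributed given $\mathcal F_t$. Also, $x_{t+1}$ and $x_{t+1}^*$ have the same law given $\mathcal F_{t+1}$, and hence given $(\mathcal F_t,x_t)$. The latter law does not depend on $x_t$. So $x_t$ and $x_{t+1}$ are independent given $\mathcal F_t$. Put
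\[
Z_t=s_t(x_t,x_t^*),\qquad U_t=s_t(x_t,x_{t+1}),
\]
and call round $t$ \emph{informative} if $Z_t\le24U_t$. Lemma~\ref{triple}, applied conditionally, gives
\begin{equation}\label{ZU}
\E Z_t\le24\,\E\big[U_t\one\{t\text{ informative}\}\big].
\end{equation}

\subsection{Sustained Performance of Thompson Sampling}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $N=\min(T,\lfloor1/\eps\rfloor)$. If $N$ is below a fixed constant, the trivial bound $R_T\le CT$ suffices. Otherwise we show that every window of $N$ consecutive rounds has expected regret at most
\begin{equation}\label{window}
L^C\big(\sqrt N+N\eps^\alpha\big).
\end{equation}
The policy is allowed to run past time $T$. At most $2T/N$ windows cover the horizon, and $T/\sqrt N\le\sqrt T+2T\sqrt\eps$. Since $\alpha\le1/2$, the theorem follows from~\eqref{window}.

\emph{Step 1: both compared settings are nearly optimal.} Given $\mathcal F_t$, the field $f_t-\tilde f_t$ is centered Gaussian, and its increments have standard deviation $\sqrt2s_t$. The field $f_t-f_{t'}$ has covariance $2(1-\rho^{|t-t'|})k$, and $1-\rho^{|t-t'|}\le\eps|t-t'|$. By Lemma~\ref{unif}, there is an overwhelming event $G$ on which
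\begin{align}
|(f_t-\tilde f_t)(x)-(f_t-\tilde f_t)(z)|&\le C\sqrt L\,s_t(x,z)+1/N,\label{conf}\\
|(f_t-f_{t'})(x)-(f_t-f_{t'})(z)|&\le C\sqrt{L\eps|t-t'|}\,s(x,z)+1/N.\label{drift}
\end{align}
These hold for all $x,z\in D$ and all $t,t'$ in the window or in the round just after it.

As $x_t$ maximizes $\tilde f_t$, inequality~\eqref{conf} gives
\begin{equation}\label{first}
\Delta_t(x_t)\le C\sqrt L\,Z_t+1/N.
\end{equation}
In the same way, $f_{t+1}(x_t)-f_{t+1}(x_{t+1})\le C\sqrt L(U_t+\sqrt\eps)+1/N$. We transfer this to $f_t$ by~\eqref{drift}. Thus, on $G$, every informative round satisfies
\begin{equation}\label{both}
\max\big(\Delta_t(x_t),\Delta_t(x_{t+1})\big)\le C\sqrt L\,\big(U_t+N^{-1/2}\big).
\end{equation}
The complement of $G$ contributes $O(1)$ to the sums below and to the regret, by Cauchy--Schwarz. By~\eqref{ZU} and~\eqref{first}, it remains to bound $\E[\one_G\sum U_t]$ by~\eqref{window}, where the sum runs over the informative rounds of the window.

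\emph{Step 2: classes and blocks.} Rounds with $U_t\le\delta_0:=L^3/\sqrt N$ contribute at most $L^3\sqrt N$. To every other informative round assign the value $\delta\in\{\delta_0,2\delta_0,4\delta_0,\dots\}$ with $\delta<U_t\le2\delta$. With a large constant $C_3$, put
\[
\tau=C_3\sqrt L\,\delta,\qquad H=(C_0L^{3/2}\tau)^{1/\beta},
\]
so that $H^\beta\asymp L^2\delta$. Assign also the least $r\in\{H,2H,4H,\dots\}$ with $|x_t-x_{t+1}|\le r$, and the parity of $t$. This gives $O(L^2)$ classes.

Fix one class. With a small constant $c_1\le1$, cut the window into at most $2N/n$ deterministic blocks of length at most
\[
n=\min\Big(N,\Big\lfloor\frac{c_1\delta^2}{\eps Lr^{2\gamma}}\Big\rfloor\Big),
\]
where $n=N$ if $\eps=0$. We have $n\ge1$ because $\delta^2\ge L^6\eps$ and $r^{2\gamma}\le CL^4$.

Fix a block with first round $t_0$. Let $t$ be a round of the class in this block, and let $x\in\{x_t,x_{t+1}\}$. On $G$, inequalities \eqref{both}, \eqref{drift} and~\eqref{inc} give, for all $z\in D$,
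\[
f_{t_0}(z)-f_{t_0}(x)\le C\sqrt L\,\delta+CL\sqrt{\eps n}\,\max(r,|z-x|)^\gamma\le\tau\max(1,|z-x|/r)^\gamma.
\]
This fixes $C_3$, independently of $c_1$. So $x_t$ and $x_{t+1}$ are contenders for $f_{t_0}$. If $r>H$, their distance lies in $(r/2,r]$, and each is a partner of the other.

Let $K$ count the cubes of Proposition~\ref{count} that contain a contender for $f_{t_0}$ if $r=H$, or a tied contender if $r>H$. On $G$, all compared settings of this class and block lie in these cubes. Since $f_{t_0}\sim\mathrm{GP}(0,k)$, in both cases
\begin{equation}\label{EK}
\E K\le C(H/r)^\beta\le CL^2\delta r^{-\beta}.
\end{equation}

\emph{Step 3: few comparisons can remain uncertain.} Let $t_1<\dots<t_m$ be the rounds of the class in the block. We claim that, on $G$,
\begin{equation}\label{m}
m\le L^CK\min(n,\delta^{-2}).
\end{equation}
The bound $m\le nK$ is clear, since $m\ge1$ implies $K\ge1$. The other bound concerns only posterior covariances and the positions of the queries. To prove it, we may therefore treat the queries as a fixed design whose compared points lie in $K$ given cubes.

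Put $v_i=f_{t_i}(x_{t_i})-f_{t_i+1}(x_{t_i+1})$ and $o_i=y_{t_i}-y_{t_i+1}$. The $t_i$ have equal parity, so the noises $o_i-v_i$ are independent, with variance $2\sigma^2$. For the same reason, $o_1,\dots,o_{i-1}$ are known before round $t_i$. Replacing $f_{t_i+1}$ by $f_{t_i}$ changes $v_i$ by a variable of standard deviation at most $\sqrt{2\eps}$. Hence
\[
\sd(v_i\mid o_1,\dots,o_{i-1})\ge U_{t_i}-\sqrt{2\eps}\ge\delta/2.
\]
Factoring the determinant into conditional variances gives
\begin{equation}\label{det}
\log\det\Big(I+\frac{\Cov v}{2\sigma^2}\Big)=\sum_{i=1}^m\log\Big(1+\frac{\Var(v_i\mid o_1,\dots,o_{i-1})}{2\sigma^2}\Big)\ge cm\delta^2.
\end{equation}

For an upper bound, define $h$ by $h^\beta=\delta\sqrt{c_1/L}$. Write $v_i=p_i+q_i$, where
\[
p_i=I_hf_{t_0}(x_{t_i})-I_hf_{t_0}(x_{t_i+1}).
\]
The remainder $q_i$ consists of two interpolation errors, the drift of an increment of length at most $r$, and one further step of drift. By~\eqref{inc} and~\eqref{second},
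\[
\Var q_i\le C\big(Lh^{2\beta}+\eps nLr^{2\gamma}+\eps\big)\le C(c_1+L^{-6})\,\delta^2.
\]
The vector $(p_i)$ is a linear function of at most $C(H/h)^dK\le L^CK$ grid values. Its covariance therefore has rank at most $L^CK$, and its trace is at most $4N$.

We have $\Cov v\preceq2\Cov(p_i)+2\Cov(q_i)$. For positive semidefinite matrices, $\log\det(I+M_1+M_2)\le\log\det(I+M_1)+\operatorname{tr}M_2$. So the left side of~\eqref{det} is at most
\[
L^CK\log(1+4N/\sigma^2)+C(c_1+L^{-6})\,m\delta^2.
\]
The constant in the last term does not depend on $c_1$. For small $c_1$ and large $N$, that term is at most half the right side of~\eqref{det}. This proves~\eqref{m}.

\emph{Step 4: summation.} We have $N/n\le1+CN\eps Lr^{2\gamma}/\delta^2$. By~\eqref{EK} and~\eqref{m}, the class contributes at most
\[
L^C\,\delta\cdot\frac Nn\cdot\frac\delta{r^\beta}\cdot\min(n,\delta^{-2})
\le L^C\bigg[r^{-\beta}+N\min\Big(\frac{\delta^2}{r^\beta},\ \frac{\eps r^{2\gamma-\beta}}{\delta^2}\Big)\bigg].
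\]
Since $r^\beta\ge\delta\ge N^{-1/2}$, the term $r^{-\beta}$ is at most $\sqrt N$, and the minimum is at most $r^\beta$. The minimum is also at most the geometric mean of its two entries, which is $\sqrt\eps\,r^{\gamma-\beta}$.

If $\nu\le1$, then $\gamma=\beta$ and this geometric mean equals $\eps^{1/2}$. If $\nu>1$, then $\gamma=1$ and
\[
\min\big(r^\beta,\sqrt\eps\,r^{1-\beta}\big)\le\big(r^\beta\big)^{\frac{\beta-1}{2\beta-1}}\big(\sqrt\eps\,r^{1-\beta}\big)^{\frac\beta{2\beta-1}}=\eps^{\beta/(4\beta-2)}.
\]
In both cases the bound is $\eps^\alpha$. Summing over the $O(L^2)$ classes proves~\eqref{window}.
\end{proof}

\section{Cross-domain Research Opportunities}

\paragraph{Static design and calibration.}
The report~\cite{fairs} also proposes Bayesian optimization for detector and beamline design, where the objective is fixed. Setting $\eps=0$ in Theorem~\ref{upper} gives
\[
R_T\le C\sqrt T\log^C(2+T)\qquad\text{for all }\nu>0\text{ and }d\ge1.
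\]
The usual information-gain bound on expected regret is $\tilde O(T^{(\nu+d)/(2\nu+d)})$~\cite{rvr,vakili,ti}. The $\tilde O(\sqrt T)$ bound of~\cite{ti} holds with high probability and requires $\nu>2$. The present bound holds in expectation and includes the commonly used kernels with $\nu=1/2$ and $\nu=3/2$.

\paragraph{The value of faster diagnostics.}
For a given physical drift, $\eps$ is to first order inversely proportional to the measurement rate. At fixed noise per measurement, the best attainable average loss therefore falls as that rate to the power $-\alpha+o(1)$. Rougher kernels have the larger exponent, although their constants may be worse.

\paragraph{Remaining challenges.}
For $d=1$ and $1<\nu<2$ we have not determined the exponent. Our bounds place it between $\nu/(4\nu-2)$ and $\nu/\max(3\nu-1,5\nu-4)$. The constants and logarithmic powers in Theorem~\ref{upper} grow with $d$, so the theorem describes scaling and does not predict the loss of a particular machine. We have also assumed a known, correctly specified prior and exact posterior sampling. Safety limits and limits on step size are outside the model.

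\section{Summary}

In the standard GP model of drift with at least two tuning parameters, the cost of staying at the optimum is $\eps^{\alpha+o(1)}$ per measurement, with $\alpha$ given by~\eqref{alpha}. For smooth kernels, the earlier range of exponents, at best from $1/4$ to $1$, closes at $1/3$ in every dimension. Thompson sampling attains the optimal exponent in all these cases. It also has $\tilde O(\sqrt T)$ expected regret for every Mat\'ern kernel when there is no drift.

\begin{thebibliography}{99}
\bibitem{fairs} Y.~Itow et al. Future of Artificial Intelligence for Science in Japan 2024 Community Report. arXiv preprint, August 2026.
\bibitem{bsc} I.~Bogunovic, J.~Scarlett and V.~Cevher. Time-varying Gaussian process bandit optimization. AISTATS, 2016. arXiv:1601.06650.
\bibitem{mk} M.~Mandl and H.~Kekkonen. Sharper regret bounds for time-varying Gaussian process bandits with constant exploration. arXiv:2608.18863, 2026.
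\bibitem{review} R.~Roussel et al. Bayesian optimization algorithms for accelerator physics. arXiv:2312.05667, 2023.
\bibitem{lansce} C.~Leon, D.~A.~Rivera Orona, B.~Ratto, E.-C.~Huang and A.~Scheinker. Time-varying Bayesian optimization and extremum seeking for drift-tube linac tuning at LANSCE. arXiv:2611.23625, 2026.
\bibitem{bt} A.~Bardou and P.~Thiran. Asymptotic performance of time-varying Bayesian optimization. arXiv:2505.13012, 2025.
\bibitem{su} A.~Slivkins and E.~Upfal. Adapting to a changing environment: the Brownian restless bandits. COLT, 2008.
\bibitem{kz} N.~B.~Keskin and A.~Zeevi. Chasing demand: learning and earning in a changing environment. \emph{Mathematics of Operations Research} 42, 2017.
\bibitem{mr} S.~Min and D.~Russo. An information-theoretic analysis of nonstationary bandit learning. arXiv:2302.04452, 2023.
\bibitem{scarlett} J.~Scarlett. Tight regret bounds for Bayesian optimization in one dimension. ICML, 2018. arXiv:1805.11792.
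\bibitem{wts} Z.~Wang, V.~Y.~F.~Tan and J.~Scarlett. Tight regret bounds for noisy optimization of a Brownian motion. arXiv:2001.09327, 2020.
\bibitem{iwazaki} S.~Iwazaki. Improved regret bounds for Gaussian process upper confidence bound in Bayesian optimization. arXiv:2506.01393, 2025.
\bibitem{ti} S.~Takeno and S.~Iwazaki. On regret bounds of Thompson sampling for Bayesian optimization. arXiv:2603.09276, 2026.
\bibitem{gvm} J.-B.~Grill, M.~Valko and R.~Munos. Optimistic optimization of a Brownian. NeurIPS, 2018.
\bibitem{chatterjee} S.~Chatterjee. A general method for lower bounds on fluctuations of random variables. \emph{Annals of Probability} 47, 2019.
\bibitem{rvr} D.~Russo and B.~Van Roy. Learning to optimize via posterior sampling. \emph{Mathematics of Operations Research} 39, 2014.
\bibitem{srinivas} N.~Srinivas, A.~Krause, S.~Kakade and M.~Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. ICML, 2010. arXiv:0912.3995.
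\bibitem{vakili} S.~Vakili, K.~Khezeli and V.~Picheny. On information gain and regret bounds in Gaussian process bandits. AISTATS, 2021. arXiv:2009.06966.
\bibitem{bogachev} V.~I.~Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\end{thebibliography}
\end{document}
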